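\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CDD}{\mathcal{D}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\hor}{\nabla_{\Omega}}

\newtheorem{theoremmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An Energy Proof of the Spectral Gap]
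{An Energy Proof of the Spectral Gap for Torus Extensions over Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(x,y)=(Tx,y+\tau(x))$ be a smooth extension, with fiber $\TT^\ell$, of an expanding map $T$ of $\TT^d$. A theorem of Chen and Hu says that either $\tau$ is an essential coboundary, or the transfer operator of $F$ has a spectral gap on a Hilbert space containing the H\"older functions of any prescribed exponent. We give a short proof based on the chain rule and integration by parts in $L^2$. It uses no semiclassical calculus, no oscillatory integrals and no decomposition into fiber frequencies. It gives the gap on every Sobolev space $H^\sigma(\TT^{d+\ell})$ with $\sigma>0$.
\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the skew products $F(x,y)=(Tx,y+\tau(x))$ of $\TT^d\times\TT^\ell$, where $T$ is expanding and $\tau:\TT^d\to\RR^\ell$ is smooth. Chen and Hu \cite{CH} showed that the transfer operator of $F$ has a spectral gap on a suitable Hilbert space, unless some nontrivial linear combination of the components of $\tau$ is cohomologous to a constant. We give an elementary proof of their theorem for all $d$ and $\ell$. The Hilbert space is an ordinary Sobolev space.

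The method is an energy estimate. The normalized transfer operator $L$ does not increase the energy $\|f\|^2+\|\nabla_yf\|^2$, so the losses of energy along an orbit $f,Lf,L^2f,\dots$ have a finite sum. We show that these losses control the whole $H^1$ norm. To do so we choose a field of horizontal planes that is invariant \emph{on average}: its slope at a point is the mean of the slopes pushed forward from the preimages of that point. With this choice $L$ contracts horizontal derivatives, up to an error bounded by the loss of energy. If $\tau$ is not an essential coboundary, the slopes pushed forward are not all equal, and an integration by parts then bounds the vertical derivatives too. Hence $\sum_k\|L^kf\|_{H^1}^2\le C\|f\|_{H^1}^2$ for $f$ of mean zero, which forces exponential decay.

Exponential mixing for compact group extensions of expanding maps is due to Dolgopyat \cite{D02}, who used the cancellation argument he had introduced in \cite{D98}. Later versions of that argument include \cite{AGY,BE}. Tsujii \cite{T08} obtained a spectral gap for expanding semiflows from a transversality condition, and later proved quasi-compactness on Sobolev spaces for virtually expanding maps \cite{T22}. Faure \cite{F} brought semiclassical analysis to circle extensions, and \cite{CH} follows his approach. Recently Castorrini and Fernando \cite{CF} treated partially hyperbolic bases, using localization in space and frequency and non-stationary phase.

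The proof in \cite{CH} splits the operator into fiber frequencies. High frequencies are handled by the symbol calculus, Egorov's theorem and $L^2$-continuity theorems, together with a symbol bound that is uniform in the direction of the frequency. The remaining frequencies are handled by quasi-compactness and a study of peripheral eigenvalues. None of these steps occurs below, nor do we construct Dolgopyat's operators or count transversal branches. The only facts quoted in the proof are the existence of a smooth positive invariant density for $T$ and textbook properties of Sobolev spaces.

Several ingredients are adapted from elsewhere. The construction of the averaged slope is Gordin's martingale--coboundary decomposition \cite{G}, applied to the derivative of $\tau$. Recovering a full norm from a degenerate dissipation is the theme of hypocoercivity \cite{V}, and our integration by parts was suggested by Mourre's positive commutators \cite{M}. The passage from square summability to exponential decay is Datko's argument \cite{Da}. That an exactly invariant slope makes $\tau$ a coboundary is well known; versions appear in \cite{AGY,T08,BE,CH}, and we include a short proof. What we have not found in the literature is the pair of estimates in Propositions~\ref{Phor} and~\ref{Pver}, which replace the high frequency analysis.

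The results are stated in Section~\ref{Sresults}. Section~\ref{Sprelim} sets up the energy and the horizontal gradient. In Section~\ref{Sthms} we deduce the theorems from the two propositions, which are proved in Section~\ref{Sprops}. The hypothesis on $\tau$ enters only through Lemma~\ref{Lmain}, to which Section~\ref{Slemma} is devoted.

\section{Statement of results.}\label{Sresults}

Write $\TT=\RR/\ZZ$. Fix a $C^\infty$ map $T:\TT^d\to\TT^d$ and a number $\ga>1$ with $|D_xT(v)|\ge\ga|v|$ for all $x$ and $v$. Such a map preserves a probability measure $h(x)\,dx$ with $h$ smooth and positive (see \cite[Chapter~2]{B}). For $\tau\in C^\infty(\TT^d,\RR^\ell)$ put
\[
F(x,y)=\bigl(Tx,\ y+\tau(x) \bmod \ZZ^\ell\bigr),\qquad (x,y)\in\TT^d\times\TT^\ell .
\]
The measure $dA=h(x)\,dx\,dy$ is $F$-invariant.

\begin{definition}
The map $\tau$ is an \emph{essential coboundary} over $T$ if
\begin{equation}\label{fcob}
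v\cdot\tau=c+u-u\circ T\quad\text{almost everywhere}
\end{equation}
for some $v\in\RR^\ell\setminus\{0\}$, some $c\in\RR$ and some measurable $u:\TT^d\to\RR$.
\end{definition}

The \emph{Koopman operator} is $\wF\phi=\phi\circ F$. Its transpose on the space of distributions $\CDD'(\TT^{d+\ell})$ is the \emph{transfer operator} $\wF'$. Functions are identified with distributions through Lebesgue measure, so that
\[
\wF'\psi(x,y)=\sum_{Tz=x}\frac{\psi(z,y-\tau(z))}{|\det D_zT|}.
\]
Since $\wF'$ preserves smooth functions, $\wF$ in turn extends to distributions.

\begin{definition}
A bounded operator has a \emph{spectral gap} if $1$ is a simple eigenvalue and the rest of its spectrum is a compact subset of the open unit disk.
\end{definition}

We write $H^\sigma$ for the Sobolev space $H^\sigma(\TT^{d+\ell})$. The dichotomy in the next theorem is the main result of \cite{CH}.

\begin{theoremmain}\label{Tgap}
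One of the following holds:
\begin{enumerate}
\item $\tau$ is an essential coboundary over $T$;
\item for every $s<0$, the operator $\wF'$ has a spectral gap on an invariant Hilbert space $\CW^{-s}$ with $C^{-s}(\TT^{d+\ell})\subset\CW^{-s}\subset\CDD'(\TT^{d+\ell})$.
\end{enumerate}
More precisely, if {\rm(1)} fails, then $\wF'$ has a spectral gap on $H^\sigma$ for every $\sigma>0$, and one can take $\CW^{-s}=H^\sigma$ with any $0<\sigma<-s$.
\end{theoremmain}

Theorems 2 and 3 of \cite{CH} follow as well.

\begin{theoremmain}\label{Tkoop}
If $\tau$ is not an essential coboundary, then for every $s<0$ the operator $\wF$ has a spectral gap on $H^{s}$, a space which contains $C^{-s}(\TT^{d+\ell})$.
\end{theoremmain}

\begin{theoremmain}\label{Tmix}
If $\tau$ is not an essential coboundary, then for every $\alpha>0$ there are $C>0$ and $\rho\in(0,1)$ such that
\[
\Bigl|\int\phi\circ F^n\cdot\psi\,dA-\int\phi\,dA\int\psi\,dA\Bigr|\le C\rho^n\|\phi\|_{L^2}\|\psi\|_{C^\alpha}
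\]
for all $n\ge0$, $\phi\in L^2(\TT^{d+\ell})$ and $\psi\in C^\alpha(\TT^{d+\ell})$.
\end{theoremmain}

In Subsection~\ref{SSremarks} we compare our spaces with the anisotropic ones of \cite{CH}, and check that the two alternatives of Theorem~\ref{Tgap} exclude each other.

\section{Energy and Horizontal Gradient: Preliminaries}\label{Sprelim}

Unless stated otherwise, $f$ and $g$ are smooth real functions on $\TT^{d+\ell}$. Functions on $\TT^d$ are regarded as functions on $\TT^{d+\ell}$ that do not depend on $y$. The symbols $\|\cdot\|$ and $\lan\cdot,\cdot\ran$ refer to $L^2(dA)$. Gradients are column vectors. Vectors, matrices and tensors carry the Euclidean norm of their entries, and operators on functions act on them entry by entry. The letter $C$ denotes constants that do not depend on the functions being estimated.

\subsection{Sobolev spaces}

We use the following standard facts (see e.g.\ \cite[Chapter~4]{Ta}).
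\begin{itemize}
\item[(S1)] Smooth functions are dense in $H^\sigma$ and act boundedly on it by multiplication. The dual of $H^\sigma$ is $H^{-\sigma}$. If $0\le\sigma<\alpha$, then $C^\alpha$ embeds continuously in $H^\sigma$.
\item[(S2)] (Poincar\'e inequality.) If $\int g\,dA=0$, then $\|g\|_{H^1}\le C(\|\nabla_xg\|+\|\nabla_yg\|)$.
\item[(S3)] (Interpolation.) Let $0<\sigma<m$. An operator with norm at most $M_0$ on $H^0$ and at most $M_1$ on $H^m$ has norm at most $CM_0^{1-\sigma/m}M_1^{\sigma/m}$ on $H^\sigma$.
\end{itemize}

\subsection{The energy}

The operator $Uf=f\circ F$ is an isometry of $L^2(dA)$. Its adjoint is $Lf=h^{-1}\wF'(hf)$, that is,
\[
Lf(x,y)=\sum_{Tz=x}\CA(z)f(z,y-\tau(z)),\qquad \CA(z)=\frac{h(z)}{h(Tz)\,|\det D_zT|}>0 .
\]
Both operators are bounded on $H^m$ for each integer $m\ge0$, and both commute with $\nabla_y$. We have $L1=1$, $\int Lf\,dA=\int f\,dA$, $\|Lf\|\le\|f\|$, and
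\begin{equation}\label{fproj}
L(a\,Ug)=(La)\,g\qquad\text{for all continuous $a$ and $g$.}
\end{equation}

Define the \emph{energy} $E$ and the \emph{defects} $\de_n\ge0$ by
\[
E(f)=\|f\|^2+\|\nabla_yf\|^2,\qquad \de_n(f)^2=E(f-U^nL^nf).
\]
Since $U^n$ is an isometry, $U^nL^n$ is the orthogonal projection onto its range. Pythagoras' theorem, applied to $f$ and to $\nabla_yf$, gives $\de_n(f)^2=E(f)-E(L^nf)$. By telescoping,
\begin{equation}\label{floss}
\sum_{k\ge0}\de_n(L^kf)^2\le nE(f).
\end{equation}

\subsection{The horizontal gradient}

Put
\[
K(x)=\bigl((D_xT)^t\bigr)^{-1},\qquad B(x)=(D_x\tau)^t,\qquad \beta=K\nabla\log\CA .
\]
The operator norm of $K(x)$ is at most $\ga^{-1}$. The chain rule gives
\begin{align}
K\nabla_xUg&=U\nabla_xg+KB\,U\nabla_yg,\label{fchainU}\\
\nabla_xLf&=L\bigl(K\nabla_xf-KB\,\nabla_yf+\beta f\bigr).\label{fchainL}
\end{align}
Taking $f=1$ in \eqref{fchainL} shows that $L\beta=0$.

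\begin{lemma}\label{Lslope}
There are $C^1$ maps $\Om,\Theta:\TT^d\to\RR^{d\times\ell}$ such that
\begin{equation}\label{fslope}
K(B+\Om)=U\Om+\Theta,\qquad L\Theta=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma\Om=L(K\Om)$ for $\Om\in C^1(\TT^d,\RR^{d\times\ell})$. Since $L$ does not increase the supremum norm, we have, using \eqref{fchainL} for the derivative,
\[
|\Gamma\Om|_\infty\le\ga^{-1}|\Om|_\infty,\qquad
|\nabla\Gamma\Om|_\infty\le\ga^{-2}|\nabla\Om|_\infty+C|\Om|_\infty .
\]
So $\Gamma$ is a strict contraction for the norm $|\Om|_\infty+\ve|\nabla\Om|_\infty$ when $\ve>0$ is small. Let $\Om$ be the solution of $\Om=L(KB)+\Gamma\Om$, and set $\Theta=K(B+\Om)-U\Om$. Then $L\Theta=\Om-\Om=0$.
\end{proof}

Geometrically, $DF$ sends a $d$-plane of slope $\Om^t$ to one of slope $(K(B+\Om))^t$. Thus $\Theta$ measures the failure of this plane field to be invariant, and $L\Theta=0$ says that the failure averages to zero over the preimages of each point.

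\begin{definition}
The \emph{horizontal gradient} of $f$ is $\hor f=\nabla_xf+\Om\,\nabla_yf$.
\end{definition}

Add $K\Om\,U\nabla_yg$ to both sides of \eqref{fchainU}, and add $\Om\,\nabla_yLf=L((U\Om)\nabla_yf)$ to both sides of \eqref{fchainL}. By \eqref{fslope} the results are
\begin{align}
K\hor Ug&=U\hor g+\Theta\,U\nabla_yg,\label{fhorU}\\
\hor Lf&=L(K\hor f)+L(\beta f-\Theta\,\nabla_yf).\label{fhorL}
\end{align}

\section{Spectral Gap: Proof of the Theorems}\label{Sthms}

\subsection{Two estimates}

The theorems rest on the following propositions, which are proved in Section~\ref{Sprops}.

\begin{prop}\label{Phor}
For every $f$,
\[
\|\hor Lf\|\le\ga^{-1}\|\hor f\|+C\de_1(f).
\]
\end{prop}

\begin{prop}\label{Pver}
Suppose that $\tau$ is not an essential coboundary. There is $N\ge1$ such that, whenever $\int f\,dA=0$,
\[
\|L^Nf\|_{H^1}\le C\bigl(\|\hor f\|+\|\hor L^Nf\|+\de_N(f)\bigr).
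\]
\end{prop}

\subsection{Proof of Theorem~\ref{Tgap}}

Assume that $\tau$ is not an essential coboundary. We need an elementary inequality. If $a_k,b_k\ge0$ and $a_{k+1}\le\kappa a_k+b_k$ for all $k\ge0$, where $0\le\kappa<1$, then
\begin{equation}\label{fseq}
\|a\|_{\ell^2}\le\frac{a_0+\|b\|_{\ell^2}}{1-\kappa}.
\end{equation}
Indeed, by the triangle inequality the $\ell^2$ norm $A_n$ of $(a_0,\dots,a_n)$ satisfies $A_n\le a_0+\kappa A_n+\|b\|_{\ell^2}$.

\begin{lemma}\label{Lsum}
For each integer $m\ge1$ there is $C_m>1$ such that, whenever $\int f\,dA=0$,
\[
S_m(f):=\sum_{k\ge0}\|L^kf\|_{H^m}^2\le C_m\|f\|_{H^m}^2 .
\]
\end{lemma}

\begin{proof}
Let $m=1$. Proposition~\ref{Phor}, applied to each $L^kf$, gives with \eqref{fseq} and \eqref{floss}
\[
\sum_{k\ge0}\|\hor L^kf\|^2\le C\|f\|_{H^1}^2 .
\]
Now apply Proposition~\ref{Pver} to each $L^kf$, square, sum over $k$, and use \eqref{floss} again. This bounds the part of $S_1(f)$ with $k\ge N$. The first $N$ terms are bounded because $L$ is bounded on $H^1$.

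The case $m=1$ already suffices for the dichotomy. To reach all Sobolev orders, let $m\ge2$ and argue by induction. Put
\[
a_k=\|\nabla_x^mL^kf\|,\qquad b_k=\|L^kf\|_{H^{m-1}}+\|\nabla_yL^kf\|_{H^{m-1}},
\]
where $\nabla_x^m$ is the tensor of all $x$-derivatives of order $m$. Then $\|L^kf\|_{H^m}\le C(a_k+b_k)$. The components of $\nabla_yf$ have mean zero and $\nabla_y$ commutes with $L$, so $\|b\|_{\ell^2}\le C\|f\|_{H^m}$ by the induction hypothesis. Applying \eqref{fchainL} $m$ times gives
\[
\nabla_x^mLg=L\bigl(K^{\otimes m}\nabla_x^mg+Rg\bigr),
\]
where $R$ is a differential operator of order at most $m$ with smooth coefficients, and each term of order $m$ in $R$ contains a $y$-derivative. Hence $a_{k+1}\le\ga^{-m}a_k+Cb_k$, and \eqref{fseq} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgap}]
Let $\int f\,dA=0$ and put $\rho_m=(1-C_m^{-1})^{1/2}<1$. By Lemma~\ref{Lsum},
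\[
S_m(Lf)=S_m(f)-\|f\|_{H^m}^2\le\rho_m^2S_m(f).
\]
Iterating, we obtain
\[
\|L^nf\|_{H^m}^2\le S_m(L^nf)\le C_m\rho_m^{2n}\|f\|_{H^m}^2 .
\]
Let $\Pi f=\int f\,dA$, so that $L\Pi=\Pi L=\Pi$. By density, and by separating real and imaginary parts, $L^n-\Pi=L^n(\mathrm{Id}-\Pi)$ has norm at most $C\rho_m^n$ on $H^m$. Its norm on $H^0$ is bounded uniformly in $n$. Given $\sigma>0$, choose $m>\sigma$ and put $\rho=\rho_m^{\sigma/m}<1$. By (S3),
\begin{equation}\label{fdecay}
\|L^n-\Pi\|_{H^\sigma\to H^\sigma}\le C\rho^n\qquad\text{for all }n\ge0 .
\end{equation}
Thus $H^\sigma$ is the direct sum of the constants, which $L$ fixes, and the invariant subspace $\ker\Pi$, on which $L$ has spectral radius at most $\rho$. So $L$ has a spectral gap on $H^\sigma$. Multiplication by $h$ is an isomorphism of $H^\sigma$ that conjugates $L$ to $\wF'$, and therefore $\wF'$ has a spectral gap too. Finally, $C^{-s}\subset H^\sigma\subset\CDD'$ for $0<\sigma<-s$ by (S1).
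\end{proof}

\subsection{Proof of Theorems~\ref{Tkoop} and~\ref{Tmix}}

\begin{proof}[Proof of Theorem~\ref{Tkoop}]
By \eqref{fdecay}, on $H^{-s}$ we have $\wF'=P+Q$, where $P$ is a projection of rank one, $PQ=QP=0$, and $Q$ has spectral radius less than $1$. Transposition gives a decomposition of $\wF$ on $H^s$ with the same properties. Moreover $C^{-s}\subset L^2\subset H^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmix}]
The left-hand side equals $|\int\phi\cdot(L^n-\Pi)\psi\,dA|$. Apply the Cauchy--Schwarz inequality, then \eqref{fdecay} and (S1) with $\sigma=\alpha/2$.
\end{proof}

\subsection{Remarks on the statement}\label{SSremarks}

The proofs of the theorems do not depend on this subsection.

\begin{remark}
Anisotropic spaces are covered too. Let $(\xi,\nu)\in\ZZ^d\times\ZZ^\ell$ be the frequency dual to $(x,y)$, and write $\lan\xi\ran=(1+|\xi|^2)^{1/2}$. For $\sigma>0$ and $t\in\RR$, let $\CH^{\sigma,t}$ be the Hilbert space with Fourier weight $\lan\nu\ran^t\lan\xi/\lan\nu\ran\ran^\sigma$. The multiplier $\lan\nu\ran^{t-\sigma}$ maps it isometrically onto $H^\sigma$ and commutes with $\wF'$. So the gap on $H^\sigma$ gives a gap on every $\CH^{\sigma,t}$.

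With $\sigma=-s$, the semiclassical estimates of \cite{CH} are made in the norm dual to that of $\CH^{\sigma,0}$. The space named there is $H^\sigma(\TT^d)\otimes H^{-\sigma}(\TT^\ell)$. It agrees with $\CH^{\sigma,-\sigma}$ on functions of $x$ alone and on functions of $y$ alone. However, $\wF'$ is unbounded on the tensor product when $\tau$ is not constant, so that space has to be replaced by one such as $\CH^{\sigma,t}$. To see this, take a bump function $\chi$ on a ball where $T$ is injective and $\nabla\tau_j\ne0$. Then $\wF'(\chi(x)e^{2\pi iky_j})=\chi_k(x)e^{2\pi iky_j}$, where the $\chi_k$ have a fixed nonzero $L^2$ norm and tend weakly to $0$ as $k\to\infty$. By Rellich's theorem they are unbounded in $H^\sigma(\TT^d)$.
\end{remark}

\begin{remark}
The alternatives in Theorem~\ref{Tgap} exclude each other. Suppose that \eqref{fcob} holds. By Liv\v{s}ic regularity, recalled in \cite{CH}, we may take $u$ smooth. By Dirichlet's theorem there are $\nu\in\ZZ^\ell\setminus\{0\}$ and $t\in\RR$ with $\eta=\nu-tv$ arbitrarily small. Fix an integer $m>-s$. On $C^m(\TT^d)$ the eigenvalue $1$ of $L$ is simple and isolated \cite[Chapter~2]{B}. Hence the nearby operator $\phi\mapsto L(e^{-2\pi i\eta\cdot\tau}\phi)$ has an eigenfunction $\phi\in C^m(\TT^d)$ with eigenvalue $\lambda$ close to $1$. Then $h\phi\,e^{2\pi i(tu+\nu\cdot y)}$ is a $C^m$ eigenfunction of $\wF'$, not proportional to the fixed function $h$. Its eigenvalue $\lambda e^{-2\pi itc}$ has modulus arbitrarily close to $1$, which rules out (2).
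\end{remark}

\section{Horizontal and Vertical Derivatives: Proof of Propositions~\ref{Phor} and~\ref{Pver}}\label{Sprops}

\subsection{Proof of Proposition~\ref{Phor}}

\begin{proof}
Let $Jf=L(\beta f-\Theta\,\nabla_yf)$ be the last term of \eqref{fhorL}. Clearly $\|Jf\|^2\le CE(f)$. By \eqref{fproj},
\[
JUg=(L\beta)\,g-(L\Theta)\,\nabla_yg=0
\]
for every $g$. Therefore $\|Jf\|=\|J(f-ULf)\|\le C\de_1(f)$. The other term on the right of \eqref{fhorL} has norm at most $\ga^{-1}\|\hor f\|$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pver}}

\begin{proof}
By Lemma~\ref{Lmain} below there are $N\ge1$ and $c>0$ such that $L^N(\Theta^t\Theta)\ge c\,\mathrm{Id}$ at every point, in the sense of symmetric matrices. Put
\[
g=L^Nf,\qquad w=U^Ng,\qquad r=f-w .
\]
Then $\|w\|_{H^1}\le C\|g\|_{H^1}$ and $\|\nabla_yr\|\le\de_N(f)$. Since $\nabla_yw=U^N\nabla_yg$,
\begin{equation}\label{fv1}
c\,\|\nabla_yg\|^2\le\bigl\lan L^N(\Theta^t\Theta)\,\nabla_yg,\nabla_yg\bigr\ran=\|\Theta\,\nabla_yw\|^2 .
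\end{equation}

Write $w=Uw_1$, where $w_1=U^{N-1}g$. By \eqref{fhorU},
\[
K\hor w=U\hor w_1+\Theta\,\nabla_yw .
\]
The two terms on the right are orthogonal, because $L(\Theta\,\nabla_yw)=(L\Theta)\nabla_yw_1=0$. Pairing with the second one and using $w=f-r$, we get
\begin{equation}\label{fv2}
\|\Theta\,\nabla_yw\|^2=\lan K\hor f,\Theta\,\nabla_yw\ran-\lan K\hor r,\Theta\,\nabla_yw\ran .
\end{equation}
The first term on the right is at most $C\|\hor f\|\,\|w\|_{H^1}$.

In the second term we exchange the two derivatives. Let $X_1,\dots,X_\ell$ be the components of $\Theta^tK\hor$. They are vector fields whose coefficients are $C^1$ and do not depend on $y$. So the adjoint $X_j^*=-X_j-h^{-1}\operatorname{div}(hX_j)$ is bounded from $H^1$ to $L^2$ and commutes with $\partial_{y_j}$. Integrating by parts twice,
\[
-\lan K\hor r,\Theta\,\nabla_yw\ran=-\sum_{j}\lan X_jr,\partial_{y_j}w\ran=\sum_{j}\lan\partial_{y_j}r,X_j^*w\ran\le C\|\nabla_yr\|\,\|w\|_{H^1}.
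\]
Together with \eqref{fv1} and \eqref{fv2}, this gives
\[
\|\nabla_yg\|^2\le C\bigl(\|\hor f\|+\de_N(f)\bigr)\|g\|_{H^1}.
\]

Finally, $g$ has mean zero and $\nabla_xg=\hor g-\Om\,\nabla_yg$. By (S2) and the bound $\|\hor g\|\le C\|g\|_{H^1}$,
\[
\|g\|_{H^1}^2\le C\bigl(\|\hor g\|^2+\|\nabla_yg\|^2\bigr)\le C\bigl(\|\hor g\|+\|\hor f\|+\de_N(f)\bigr)\|g\|_{H^1},
\]
and the proposition follows.
\end{proof}

\section{Lower Bound for $\Theta$: Proof of Lemma~\ref{Lmain}}\label{Slemma}

Since $T$ is a covering map, it lifts to a diffeomorphism $\wT$ of $\RR^d$. The inverse $G=\wT^{-1}$ is Lipschitz with constant $\ga^{-1}$, so it has a fixed point $p$. In this section functions on $\TT^d$ are viewed as periodic functions on $\RR^d$.

\subsection{The lemma}

\begin{lemma}\label{Lmain}
If $\tau$ is not an essential coboundary, there are $N\ge1$ and $c>0$ such that
\[
L^N\bigl(|\Theta v|^2\bigr)(x)\ge c\,|v|^2\qquad\text{for all }x\in\TT^d,\ v\in\RR^\ell .
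\]
\end{lemma}

\begin{proof}
By Sublemma~\ref{SLcob} below, $v\mapsto|\Theta v|_\infty$ is a norm on $\RR^\ell$. Hence there is $a>0$ with $|\Theta v|_\infty\ge2a|v|$ for all $v$.

The set $T^{-N}x$ lifts to $G^N(x+\ZZ^d)$, so every point of $\TT^d$ lies within $\sqrt d\,\ga^{-N}$ of it. As $\Theta$ is uniformly continuous, we can fix $N$ so large that for all $x$ and $v$ some $z\in T^{-N}x$ satisfies $|\Theta(z)v|\ge a|v|$. All terms of the sum $L^N(|\Theta v|^2)(x)$ are nonnegative, and the term of this $z$ is at least $(\min\CA)^Na^2|v|^2$.
\end{proof}

\subsection{Invariant slopes and coboundaries}

\begin{sublemma}\label{SLcob}
If $\Theta v$ vanishes identically for some $v\in\RR^\ell\setminus\{0\}$, then $\tau$ is an essential coboundary.
\end{sublemma}

\begin{proof}
Put $\varphi=v\cdot\tau$ and $\omega=\Om v$, and define on $\RR^d$
\[
u=\sum_{k\ge1}\bigl(\varphi\circ G^k-\varphi(p)\bigr).
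\]
At the point $x$ the $k$-th term is bounded by $C\min\{1,\ga^{-k}|x-p|\}$, and its gradient by $C\ga^{-k}$. So $u$ is $C^1$, it satisfies $|u(x)|\le C\log(2+|x|)$, and
\begin{equation}\label{fcohom}
u\circ\wT-u=\varphi-\varphi(p).
\end{equation}

It remains to see that $u$ is periodic. Since $\Theta v=0$, equation \eqref{fslope} gives $\omega\circ\wT=K(\nabla\varphi+\omega)$, that is, $\omega=\nabla(\varphi\circ G)+(DG)^t\,\omega\circ G$. By iteration,
\[
\omega=\sum_{k=1}^n\nabla(\varphi\circ G^k)+(DG^n)^t\,\omega\circ G^n .
\]
Letting $n\to\infty$ we find $\nabla u=\omega$, which is periodic. Thus for each $q\in\ZZ^d$ the difference $u(x+q)-u(x)$ is a constant $c_q$. Since $nc_q=u(nq)-u(0)=O(\log n)$, we have $c_q=0$. So $u$ is a function on $\TT^d$, and \eqref{fcohom} is \eqref{fcob} with $c=\varphi(p)$ and with $-u$ in place of $u$.
\end{proof}

\end{document}
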